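\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newcommand{\ir}{\mathrm{i}}
\newcommand{\eE}{\mathsf{e}}
\newcommand{\pdTL}{\mathsf{pdTL}}
\newcommand{\stan}{\mathsf{W}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title{\bf Fusion closure and $\boldsymbol Y$-systems of the dilute
$\boldsymbol{A_2^{(2)}}$ loop models from $\boldsymbol{3\times3}$ determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Morin-Duchesne and Pearce showed that, at roots of unity, the transfer tangles of the
dilute $A_2^{(2)}$ loop models on the cylinder obey linear closure relations and a finite
$Y$-system. We give a short proof of this result. All the fused transfer tangles are scalar
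or triple products of one sequence of three-component vectors, each proportional to the
cross product of its two neighbours. The fusion hierarchy and the $T$-system are then
instances of Lagrange's identity. At a root of unity, the sequence has a $3\times3$
monodromy matrix, whose trace is constant by Liouville's theorem. Each closure relation is a
formula for this trace, and the relation that closes the $Y$-system is a $3\times3$ Gram
determinant. The proof takes place in the periodic dilute Temperley-Lieb algebra, allows
arbitrary inhomogeneities, and includes the site percolation point $\lambda=\frac\pi3$.

\medskip\noindent
\textbf{Keywords:} Dilute loop models, roots of unity, closure relations, $Y$-systems
\end{abstract}

\tableofcontents

\section{Introduction}

The spectra of Yang-Baxter solvable lattice models can be computed from functional
equations for their commuting transfer matrices~\cite{Baxter}. Fusion organises these
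equations into a hierarchy, a bilinear $T$-system and a $Y$-system, the last of which leads
to the Thermodynamic Bethe Ansatz~\cite{KNS}. For a generic crossing parameter $\lambda$,
each of these systems has infinitely many unknowns. When $\lambda/\pi$ is rational, extra
identities can reduce them to finite systems.

The dilute $A_2^{(2)}$ loop models~\cite{Nienhuis} are the loop counterparts of the
Izergin-Korepin vertex model~\cite{IK}, whose generic $T$-system is discussed in~\cite{KS}.
Their finite $Y$-system at roots of unity is the main result of Morin-Duchesne and
Pearce~\cite{MDP}, building on a similar analysis of the $A_2^{(1)}$ models~\cite{MDPR}.
The proof in~\cite{MDP} starts from recursions extracted from determinants of growing size.
The $T$-system is obtained by an induction with five cases. A first closure relation is
checked at $6N+1$ points, and a second induction, with four cases and three boundary
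variants, extends it to a family of relations. A chain of substitutions finally turns these
into a quartic identity. The closure relation was later applied to site
percolation~\cite{MDKP}, and an analogue on the strip was established, again by evaluation
at special points~\cite{BMDSA}. We know of no other proof of the periodic result.

This paper replaces these four steps with three facts about three-component vectors:
Lagrange's identity, the expression of a trace as a sum of three determinants, and the
Cayley-Hamilton theorem. The large determinants and both inductions disappear, and the
quartic identity no longer depends on the family of closure relations. The only properties
of the model that we quote are the classical inversion relation and the commutativity of the
transfer tangles.

Several ingredients come from earlier work. Solving a generic $T$-system with determinants
of solutions of a linear difference equation is standard~\cite{KLWZ}, and was done for
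$A_N^{(2)}$ by Tsuboi~\cite{Tsuboi}. Our vectors form a self-dual twisted polygon, and we
borrow the use of determinants and monodromy from the literature on polygons and
friezes~\cite{FT,OST,MGOT}. Their cross product relation is a discrete version of a
Wronskian relation of Dorey and Tateo~\cite{DT}. For $s\ell(2)$ models, it is well known
that the functional relation at a root of unity is a condition on a periodic difference
equation~\cite{BR,Nepomechie}. Lastly, Sections~\ref{sec:fund}, \ref{sec:poly}
and~\ref{sec:braid} reprove preliminary facts from~\cite{MDP} using the ideas of that
paper. The simplification lies in Propositions~\ref{prop:vectors}, \ref{prop:monodromy}
and~\ref{prop:quartic}.

The paper is arranged as follows. Sections~\ref{sec:def} and~\ref{sec:local} set up the
model and its local relations. Section~\ref{sec:functional} constructs the vectors and
derives the $T$- and $Y$-systems for all $\lambda$. Section~\ref{sec:closure} treats the
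roots of unity. The fusion hierarchy is closed in \eqref{eq:closure}, and the main result,
the finite $Y$-system formed by \eqref{eq:Ysys} and \eqref{eq:rootY}, is
Theorem~\ref{thm:main}. The appendices contain the proof of one local identity and a
comparison with the conventions of~\cite{MDP}.

\section{Definition of the loop models and their algebra}\label{sec:def}

A planar tangle is a linear combination of diagrams in which some boundary nodes are joined
in pairs by non-crossing loop segments, while the others are vacant. We write $(ij)$ for a
segment joining the nodes $i$ and $j$, and $\varnothing$ for the empty diagram. In a product
of tangles, nodes with the same label are glued together. A segment that ends on a vacancy
gives zero, and a contractible loop gives the factor $\beta=-2\cos4\lambda$, where
$\lambda\in\mathbb R$.

Label the left, bottom, right and top nodes of a square by $1,2,3,4$. The face operator
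is~\cite{Nienhuis}
\begin{align}
R_u(1,2,3,4)={}&\rho_1\,\varnothing+\rho_2\,(14)+\rho_3\,(23)+\rho_4\,(12)+\rho_5\,(34)
\nonumber\\
&+\rho_6\,(24)+\rho_7\,(13)+\rho_8\,(14)(23)+\rho_9\,(12)(34),
\end{align}
with weights $\rho_i=\rho_i(u)$ given by
\begin{equation}\label{eq:weights}
\begin{aligned}
\rho_1&=\sin2\lambda\sin3\lambda+\sin u\sin(3\lambda-u),\qquad&
\rho_{2,3}&=\sin2\lambda\sin(3\lambda-u),\\
\rho_{4,5}&=\sin2\lambda\sin u,&
\rho_{6,7}&=\sin u\sin(3\lambda-u),\\
\rho_8&=\sin(2\lambda-u)\sin(3\lambda-u),&
\rho_9&=-\sin u\sin(\lambda-u).
\end{aligned}
\end{equation}

The periodic dilute Temperley-Lieb algebra $\pdTL_N(\alpha,\beta)$ has as a basis the
diagrams drawn on a cylinder with $N\ge1$ nodes at each end. The second factor of a product
is placed above the first, and a non-contractible loop gives the factor $\alpha$. The
standard module $\stan_{N,d}$ is spanned by the link states on $N$ nodes with $d$ defects,
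which are segments running upwards to infinity. Joining two defects gives zero. A descending
defect that crosses the seam of the cylinder gives $\omega$ if it moves to the left and
$\omega^{-1}$ if it moves to the right. For $d=0$, we write $\alpha=\omega+\omega^{-1}$.

\section{Diagrammatic calculus}\label{sec:local}

Introduce the identity strand, the triangle operator and two constants:
\begin{equation}
\begin{gathered}
\delta(1,2)=\varnothing+(12),\qquad
\Delta(1,2,3)=2\cos\lambda\;\varnothing+(12)+(13)+(23),\\
\kappa=\sin2\lambda\sin3\lambda,\qquad \gamma=\sin\lambda\sin2\lambda.
\end{gathered}
\end{equation}
The crossing symmetry and two special values are read directly from \eqref{eq:weights}:
\begin{gather}
R_u(1,2,3,4)=R_{3\lambda-u}(2,3,4,1)=R_{3\lambda-u}(1,4,3,2),\label{eq:crossing}\\
R_0(1,2,3,4)=\kappa\,\delta(1,4)\delta(2,3),\qquad
R_\lambda(1,2,3,4)=\gamma\,\Delta(1,4,i)\Delta(i,2,3).\label{eq:special}
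\end{gather}
Exchanging the nodes $2$ and $4$ on the right sides of \eqref{eq:special} thus gives
$R_{3\lambda}$ and $R_{2\lambda}$. It is classical~\cite{Nienhuis,GP} that the face operator
satisfies the Yang-Baxter equation and the inversion relation
\begin{equation}\label{eq:inversion}
R_u(1,2,i,j)\,R_{-u}(j,i,3,4)=\rho_8(u)\rho_8(-u)\,\delta(1,4)\delta(2,3).
\end{equation}

A triangle or an arc attached to the right of a column of two faces can be pushed through to
its left~\cite{GN,MDP}. With $g(u)=\sin(2\lambda+u)\sin(3\lambda-u)$, the relations are
\begin{subequations}
\begin{align}
R_u(1,2,i,k)\,R_{u+2\lambda}(5,k,j,4)\,\Delta(i,j,3)
&=g(u)\,\Delta(1,5,i)\,R_{u+\lambda}(i,2,3,4),\label{eq:push1}\\
R_u(1,2,i,k)\,R_{u+3\lambda}(5,k,i,4)
&=\rho_8(u)\rho_8(-u)\,\delta(1,5)\delta(2,4).\label{eq:push2}
\end{align}
\end{subequations}
The second one is \eqref{eq:inversion}, since $R_{u+3\lambda}(5,k,i,4)=R_{-u}(k,i,4,5)$. The
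first is proved in Appendix~\ref{app:push}.

\section{Transfer tangles and functional equations}\label{sec:functional}

\subsection{The fundamental transfer tangle}\label{sec:fund}

Fix inhomogeneities $\xi_1,\dots,\xi_N\in\mathbb C$. The transfer tangle
$T(u)\in\pdTL_N(\alpha,\beta)$ is the periodic row of faces $R_{u-\xi_1},\dots,R_{u-\xi_N}$.
It is a Laurent polynomial in $z=\eE^{\ir u}$. Under $u\to u+\pi$, a tile acquires one minus
sign for each occupied node among $1$ and $3$. These signs cancel along the row, so
$T(u+\pi)=T(u)$.

By the Yang-Baxter equation and the inversion relation, $T(u)$ and $T(u')$
commute~\cite{Baxter}. The coefficients of $T(u)$ therefore generate a commutative unital
algebra $\mathcal A$. We compute in the commutative ring
$\mathcal K=\mathcal A\otimes\mathbb C(z)$, and call an element \emph{regular} if it has no
pole at finite $u$, that is, if it is a Laurent polynomial in $z$. We write
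\begin{equation}
X_k=X(u+k\lambda),\quad f_k=\prod_{j=1}^N\sin(u-\xi_j+k\lambda),\quad
h_k=f_{k-3}f_{k-2}f_{k-1},\quad \sigma=(-1)^N,\quad \tau=\sigma T.
\end{equation}

At each zero of $f_0$, we have
\begin{equation}\label{eq:products}
\tau_0\tau_2=f_{-3}f_2\,\tau_1,\qquad \tau_0\tau_3=f_{-3}f_{-2}f_2f_3 .
\end{equation}
Identities of this type for the open vertex model appear in~\cite{Hao}. By periodicity, it
suffices to prove them at $u=\xi_j$. Let $1,5$ be the left nodes and $3,6$ the right nodes
of column $j$ of $T_0T_2$. This column is
\[
R_0(1,2,3,k)\,R_{2\lambda}(5,k,6,4)=\kappa\gamma\,\Delta(1,5,l)\,\Delta(l,6,4)\,\delta(2,3).
\]
Using \eqref{eq:push1}, we push $\Delta(1,5,l)$ leftwards around the cylinder. Each column
$i\neq j$ becomes $g(u-\xi_i)R_{u-\xi_i+\lambda}$, and the triangle comes back as
$\Delta(3,6,r)$. Column $j$ is now
$\kappa\gamma\,\Delta(l,6,4)\Delta(2,6,r)=g(0)R_\lambda(l,2,r,4)$. Since
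$\prod_i g(u-\xi_i)=\sigma f_{-3}f_2$, the first identity follows. Likewise, column $j$ of
$T_0T_3$ is $\kappa^2\delta(1,5)\delta(2,3)\delta(6,4)$. By \eqref{eq:push2}, the arc
$\delta(1,5)$ travels around the cylinder and comes back as $\delta(3,6)$. Every column $i$,
including $i=j$, is left as $\rho_8(u-\xi_i)\rho_8(\xi_i-u)\,\delta(2,4)$, and this is the
second identity.

\subsection{Fused transfer tangles}\label{sec:fused}

In~\cite{MDP}, the fused transfer tangles $T^{m,n}$ are defined by the fusion hierarchy. To
write it uniformly, we set $P^m=\sigma^mT^{m,0}$, $\bar P^n=\sigma^nT^{0,n}$ and
$S^{m,n}=\sigma^{m+n}T^{m,n}$ for $m,n\ge1$. The initial values and boundary conventions are
\begin{equation}\label{eq:initial}
\begin{aligned}
P^0_0&=f_{-3}f_{-2},\qquad& P^1_0&=\tau_0,\qquad& S^{m,0}_0&=f_{2m-1}P^m_0,\\
\bar P^0_0&=f_{-2}f_{-1},& \bar P^1_0&=\tau_1,& S^{0,n}_0&=f_{-3}\bar P^n_0,
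\end{aligned}
\end{equation}
and a tangle with a negative upper label is zero. The seven relations of~\cite{MDP} then
read, for $m,n\ge1$,
\begin{subequations}\label{eq:FH}
\begin{align}
P^m_0P^1_{2m}&=f_{2m-3}f_{2m-2}P^{m+1}_0+f_{2m}S^{m-1,1}_0,\label{eq:FH1}\\
\bar P^1_0\bar P^n_2&=f_0f_1\bar P^{n+1}_0+f_{-2}S^{1,n-1}_2,\label{eq:FH2}\\
P^m_0\bar P^n_{2m}&=f_{2m-2}S^{m,n}_0+P^{m-1}_0\bar P^{n-1}_{2m+2}.\label{eq:FH3}
\end{align}
\end{subequations}
Together with their shifts, these equations determine all the $P^m_k$, $\bar P^n_k$ and
$S^{m,n}_k$ in $\mathcal K$.

For vectors $v_k\in\mathcal K^3$, whose subscript is only a label, we abbreviate
\begin{equation}
\ip{i,j}=v_i\cdot v_j,\qquad [i,j,l]=\det(v_i,v_j,v_l).
\end{equation}
The identities of vector algebra used below hold over any commutative ring.

\begin{Proposition}\label{prop:vectors}
There are vectors $v_k\in\mathcal K^3$, $k\in\mathbb Z$, such that
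\begin{equation}\label{eq:cross}
v_k\times v_{k+2}=f_{k-3}\,v_{k+1}
\end{equation}
and, for all $m,n\ge-1$,
\begin{equation}\label{eq:solution}
P^m_k=\bar P^m_{k-1}=\ip{k,\,k+2m+3},\qquad S^{m,n}_k=[k,\,k+2m+2,\,k+2m+2n+4].
\end{equation}
\end{Proposition}

\begin{proof}
Choose $v_0,v_2,v_4$ with determinant $h_0$. For even $k$, impose the recurrence
\begin{equation}\label{eq:rec}
h_{k+2}\,v_k-f_{k+1}\tau_k\,v_{k+2}+f_{k-3}\tau_{k+1}\,v_{k+4}-h_k\,v_{k+6}=0,
\end{equation}
and define $v_{k+1}$ by \eqref{eq:cross}. The determinant of \eqref{eq:rec} with $v_{k+2}$
and $v_{k+4}$ gives $h_{k+2}[k,k+2,k+4]=h_k[k+2,k+4,k+6]$. Hence $[k,k+2,k+4]=h_k$ for all
even $k$. This has two consequences. First, we have
$(v_k\times v_{k+2})\times(v_{k+2}\times v_{k+4})=h_kv_{k+2}$, which is \eqref{eq:cross} for
the odd label $k+1$. Second, we have $h_k=f_{k-1}\ip{k,k+3}=f_{k-3}\ip{k+1,k+4}$. For every
integer $k$, we therefore get the first two of the relations
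\begin{equation}\label{eq:first}
\ip{k,k+1}=0,\qquad \ip{k,k+3}=f_{k-3}f_{k-2},\qquad \ip{k,k+5}=\tau_k .
\end{equation}
The third follows, for even and odd labels respectively, from the scalar products of
\eqref{eq:rec} with $v_{k+5}$ and with $v_{k+1}$.

Now regard \eqref{eq:solution} as a definition. It suffices to check \eqref{eq:initial} and
\eqref{eq:FH}, and the check is unchanged if all labels are shifted by $k$. The relations
\eqref{eq:initial} follow from \eqref{eq:cross} and \eqref{eq:first}. Lagrange's identity
gives
\begin{equation}
f_{j-4}\,[i,j,l]=(v_{j-1}\times v_{j+1})\cdot(v_l\times v_i)
=\ip{i,j+1}\ip{j-1,l}-\ip{i,j-1}\ip{j+1,l}.
\end{equation}
Applied to the three cyclic orderings of $(0,\,2m+2,\,2m+2n+4)$ with $m,n\ge0$, it reads
\begin{subequations}\label{eq:L}
\begin{align}
f_{-4}\,S^{m,n}_0&=P^m_{-1}P^{m+n}_1-P^{m-1}_1P^{m+n+1}_{-1},\label{eq:La}\\
f_{2m-2}\,S^{m,n}_0&=P^m_0P^n_{2m+1}-P^{m-1}_0P^{n-1}_{2m+3},\label{eq:Lb}\\
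f_{2m+2n}\,S^{m,n}_0&=P^{m+n}_0P^n_{2m+2}-P^{m+n+1}_0P^{n-1}_{2m+2}.\label{eq:Lc}
\end{align}
\end{subequations}
Equation \eqref{eq:FH1} is \eqref{eq:Lc} for $S^{m-1,1}_0$, equation \eqref{eq:FH2} is
\eqref{eq:La} for $S^{1,n-1}_2$, and equation \eqref{eq:FH3} is \eqref{eq:Lb}.
\end{proof}

\subsection{Polynomial properties}\label{sec:poly}

We now show that all the fused tangles are regular. Suppose first that $\lambda/\pi$ is
irrational and that
\begin{equation}\label{eq:generic}
\xi_i-\xi_j\notin\lambda\mathbb Z+\pi\mathbb Z\qquad\text{for } i\neq j .
\end{equation}
The $f_k$ then have simple zeros, and no two of them share a zero. Multiplying the first
identity in \eqref{eq:products} by $\tau_3$ and using the second, we find
$\tau_1\tau_3=f_{-2}f_3\tau_2$ at the zeros of $f_0$. In other words, the first identity
also holds at the zeros of $f_{-1}$. Hence
\begin{equation}\label{eq:P2}
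P^2_0=\frac{\tau_0\tau_2-f_{-3}f_2\tau_1}{f_{-1}f_0}\qquad\text{and}\qquad
S^{1,1}_0=\frac{\tau_0\tau_3-f_{-3}f_{-2}f_2f_3}{f_0}
\end{equation}
are regular.

Let $m\ge2$ and assume that $P^0,\dots,P^m$ are regular. By \eqref{eq:Lb}, so are
$f_{2m-4}S^{m-1,1}_0$ and $f_1S^{1,m-1}_1$. A pole of $P^{m+1}_0$ is then a zero of
$f_{2m-4}f_{2m-3}f_{2m-2}$ by \eqref{eq:FH1}, and a zero of $f_{-1}f_0f_1$ by \eqref{eq:FH2}
shifted by $-1$. For $m\ge3$, there is no such point. For $m=2$, the regularity of $S^{1,1}$
reduces the two products to $f_1f_2$ and $f_{-1}f_0$, with the same conclusion. Thus every
$P^m$ is regular. By \eqref{eq:La} and \eqref{eq:Lb}, a pole of $S^{m,n}_0$ would be a
common zero of $f_{-4}$ and $f_{2m-2}$, so every $S^{m,n}$ is regular too.

Regularity means that a Laurent polynomial, with coefficients continuous in $\lambda$ and
the $\xi_j$, is divisible by a product of $f_k$'s. The extreme coefficients of this product
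never vanish, so the divisibility extends by continuity to all values of the parameters.

\subsection{Braid limits}\label{sec:braid}

Set $\zeta=-\eE^{2\ir\lambda}$ and $q=\eE^{\ir\lambda N}$. As $u\to\ir\infty$, we have
$\sin(u+c)/\sin u\to\eE^{-\ir c}$, so that
\begin{equation}
-\frac{R_u}{\eE^{3\ir\lambda}\sin^2u}\ \to\
\varnothing+(24)+(13)+\zeta\,(14)(23)+\zeta^{-1}(12)(34).
\end{equation}
In a row of such faces, the horizontal nodes are either all vacant or all occupied. The
first case gives the identity. We denote the contribution of the second by $F$, and obtain
\begin{equation}\label{eq:limits}
f_k/f_0\to q^{-k},\qquad \tau_k/f_0^2\to q^{3-2k}(1+F).
\end{equation}

Since $\beta=-\zeta^2-\zeta^{-2}$, the combination $\zeta(14)(23)+\zeta^{-1}(12)(34)$ is
Kauffman's crossing~\cite{Kauffman}. Thus $F$ is a loop that encircles the cylinder and
passes over all the strands. The second Reidemeister move slides it past any diagram, so $F$
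is central. On a link state, it slides up until it crosses only the $d$ defects. For $d>0$,
just two of its resolutions avoid joining defects, and they move all the defects one step to
the left or to the right. For $d=0$, the loop gives $\alpha$. In both cases,
\begin{equation}\label{eq:Feig}
F\big|_{\stan_{N,d}}=\omega\,\zeta^d+\omega^{-1}\zeta^{-d}.
\end{equation}

By \eqref{eq:FH} and \eqref{eq:limits}, $P^m_0/f_0^2$ and $S^{m,n}_0/f_0^3$ tend to
polynomials in $F$ of degrees exactly $m$ and $m+n$. These are nonzero, as one sees by
varying $\omega$ in \eqref{eq:Feig} with $d=N$. The limit $u\to-\ir\infty$ is the same, with
$\zeta$ and $q$ inverted. The extreme powers of $z$ are therefore $z^{\pm2N}$ in $P^m$ and
$z^{\pm3N}$ in $S^{m,n}$.

\subsection[$T$- and $Y$-systems]{$\boldsymbol T$- and $\boldsymbol Y$-systems}

Equation \eqref{eq:Lc} is the two-parameter $T$-system of~\cite{MDP}. For $S^{0,m}_0$, it is
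the usual $T$-system
\begin{equation}\label{eq:Tsys}
P^m_0P^m_2=f_{-3}f_{2m}P^m_1+P^{m+1}_0P^{m-1}_2,\qquad m\ge0 .
\end{equation}
We define the functions $t^m$ and rewrite \eqref{eq:Tsys} in terms of them:
\begin{equation}\label{eq:t}
t^m_0=\frac{P^{m+1}_0P^{m-1}_2}{f_{-3}f_{2m}P^m_1},\qquad
1+t^m_0=\frac{P^m_0P^m_2}{f_{-3}f_{2m}P^m_1},\qquad
1+\frac1{t^m_0}=\frac{P^m_0P^m_2}{P^{m+1}_0P^{m-1}_2}.
\end{equation}
As in~\cite{MDP}, an equation between quotients of tangles stands for the equation obtained
by clearing the denominators. The $Y$-system is
\begin{equation}\label{eq:Ysys}
t^m_0t^m_2=\frac{(1+t^{m-1}_2)(1+t^{m+1}_0)}{1+(t^m_1)^{-1}},\qquad m\ge1 .
\end{equation}
It holds because, by \eqref{eq:t}, both sides equal
$P^{m+1}_0P^{m+1}_2P^{m-1}_2P^{m-1}_4/(f_{-3}f_{-1}f_{2m}f_{2m+2}P^m_1P^m_3)$.

\section{Closure relations at roots of unity}\label{sec:closure}

From now on, we take
\begin{equation}\label{eq:ab}
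\lambda=\frac{(b-a)\pi}{2b},\qquad \gcd(a,b)=1,\qquad b\ge2,
\end{equation}
and set $\varepsilon=\sigma^{b-a}=q^{2b}$. Then $2\lambda$ has order $b$ modulo $\pi$, and
we have $f_{k+2b}=\varepsilon f_k$ and $\tau_{k+2b}=\tau_k$. Let $C_b$ be the polynomial
with $C_b(w+w^{-1})=w^b+w^{-b}$. We define a central tangle $K$, whose eigenvalues follow
from \eqref{eq:Feig} and $\zeta^b=(-1)^a$:
\begin{equation}\label{eq:K}
K=1+C_b(F),\qquad K\big|_{\stan_{N,d}}=1+(-1)^{ad}(\omega^b+\omega^{-b}).
\end{equation}

\subsection{Closure of the fusion hierarchy}

For $0\le k\le b-1$, the closure relations are
\begin{subequations}\label{eq:closure}
\begin{align}
S^{k,b}_0-S^{k+1,b-2}_0+S^{0,b-3-k}_{2k+2}&=\varepsilon K\,S^{k,0}_0,\label{eq:closure1}\\
S^{b,k}_0-S^{b-2,k+1}_2+S^{b-3-k,0}_{2k+4}&=K\,S^{0,k}_0 .\label{eq:closure2}
\end{align}
\end{subequations}
We will see that they are all instances of the identity
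\begin{equation}\label{eq:trace}
\det(Xv_i,v_j,v_l)+\det(v_i,Xv_j,v_l)+\det(v_i,v_j,Xv_l)=(\tr X)\,[i,j,l],
\end{equation}
which holds for every $3\times3$ matrix $X$.

\begin{Proposition}\label{prop:monodromy}
There is a matrix $M\in SL_3(\mathcal K)$ such that
\begin{equation}\label{eq:M}
v_{k+2b}=\varepsilon Mv_k\quad(k\text{ even}),\qquad
v_{k+2b}=\varepsilon (M^{-1})^{\mathsf T}v_k\quad(k\text{ odd}).
\end{equation}
It satisfies $\tr M=\tr M^{-1}=K$.
\end{Proposition}

\begin{proof}
Under $k\to k+2b$, each coefficient of \eqref{eq:rec} is multiplied by $\varepsilon$. The
matrix $M$ defined by \eqref{eq:M} for $k=0,2,4$ therefore satisfies it for all even $k$.
Since $h_{2b}=\varepsilon h_0$, we have $\det M=1$, and the odd case follows from
\eqref{eq:cross}.

Consider the element
\begin{equation}\label{eq:Ldef}
L_0=\varepsilon\,\frac{[0,2,2b+4]+[0,2b+2,4]+[2b,2,4]}{[0,2,4]}
=\varepsilon\,\frac{S^{0,b}_0-S^{1,b-2}_0+S^{0,b-3}_2}{f_{-3}f_{-2}f_{-1}} .
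\end{equation}
By \eqref{eq:solution}, its shift $L_k$ is obtained by adding $k$ to all the labels. By
\eqref{eq:trace}, $L_k$ thus equals $\tr M$ for even $k$ and $\tr M^{-1}$ for odd $k$. In
particular, $L_0$ has period $2\lambda$. It remains to prove that $L_0=K$, and by continuity
we may assume \eqref{eq:generic}.

The numerator in \eqref{eq:Ldef} is regular. Modulo $\pi$, the poles of $L_0$ therefore lie
in the triples $\{\xi_j+\lambda,\xi_j+2\lambda,\xi_j+3\lambda\}$. By periodicity, each pole
belongs to an orbit of $b$ poles, which by \eqref{eq:generic} lies in a single triple. Such
an orbit fits only if $b=2$, or if $b=3$ and $3\lambda\in\pi\mathbb Z$. In both cases it
contains $\xi_j+3\lambda$, where $f_{-2}f_{-1}\neq0$. So it suffices to see that $f_{-3}$
then divides the numerator. It always divides $S^{0,b}_0$. For $b=2$, the other two terms
are $S^{1,0}_0=\varepsilon f_{-3}\tau_0$ and zero. For $3\lambda\in\pi\mathbb Z$, every
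weight \eqref{eq:weights} is divisible by $\sin u$, so $f_{-3}=\pm f_0=\pm f_3$ divides
$\tau_0$ and $\tau_3$. It then divides $S^{1,1}_0$ by \eqref{eq:P2}, as well as
$S^{0,0}_2=f_{-1}f_0f_1$. Hence $L_0$ has no poles. By Section~\ref{sec:braid}, it is
bounded as $u\to\pm\ir\infty$, so it is constant.

We evaluate the constant as $u\to\ir\infty$. In the basis $v_0,v_2,v_4$, the matrix
$\varepsilon M$ is the product of the companion matrices of \eqref{eq:rec} for
$k=0,2,\dots,2b-2$. By \eqref{eq:limits}, these all tend to the companion matrix $E$ of
\[
v_k-q^2(1+F)\,v_{k+2}+q^4(1+F)\,v_{k+4}-q^6v_{k+6}=0 .
\]
The characteristic polynomial of $q^2E$ is $(w-1)(w^2-Fw+1)$. Since $q^{2b}=\varepsilon$, we
conclude that $L_0=\tr\big((q^2E)^b\big)=1+C_b(F)=K$.
\end{proof}

Equation \eqref{eq:closure1} is now \eqref{eq:trace} with $X=\varepsilon M$ and
$(i,j,l)=(0,\,2k+2,\,2k+4)$. Equation \eqref{eq:closure2} is \eqref{eq:trace} with
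$X=\varepsilon M^{-1}$ and $(i,j,l)=(2b,\,2b+2,\,2b+2k+4)$, where
$[i,j,l]=\varepsilon S^{0,k}_0$. For $k=b-2$ and $k=b-1$, the term with a negative label
corresponds to a determinant with two equal columns, and so is indeed zero.

\subsection[Closure of the $Y$-system]{Closure of the $\boldsymbol Y$-system}

We write $A=P^{b-1}$, $B=P^{b-2}$ and $K=\eE^{\ir\Lambda}+1+\eE^{-\ir\Lambda}$, and define
\begin{equation}
x_0=\frac{B_2}{A_1},\qquad y_0=-x_{-1}x_0 .
\end{equation}
The symbol $\Lambda$ enters only through the product
$(1+\eE^{\ir\Lambda}x)(1+x)(1+\eE^{-\ir\Lambda}x)=1+Kx+Kx^2+x^3$.

\begin{Theorem}[Morin-Duchesne and Pearce~\cite{MDP}]\label{thm:main}
Let $\lambda$ be as in \eqref{eq:ab} and $K$ as in \eqref{eq:K}. For all $N$, $\alpha$ and
$\xi_1,\dots,\xi_N$, the equations \eqref{eq:Ysys} with $1\le m\le b-2$ are completed to a
closed system by
\begin{subequations}\label{eq:rootY}
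\begin{align}
1+t^{b-1}_0&=\frac{(1+\eE^{\ir\Lambda}x_0)(1+x_0)(1+\eE^{-\ir\Lambda}x_0)}{(1+y_0)(1+y_1)},
\label{eq:Y1}\\
x_0x_2&=\frac{(1+t^{b-2}_2)(1+y_1)(1+y_2)}
{(1+\eE^{\ir\Lambda}x_1)(1+x_1^{-1})(1+\eE^{-\ir\Lambda}x_1)},\label{eq:Y2}\\
y_1y_3&=\frac{(1+t^{b-2}_2)(1+t^{b-2}_3)(1+y_1)(1+y_2)^2(1+y_3)}
{\prod_{k=1,2}(1+\eE^{\ir\Lambda}x_k)(1+x_k^{-1})(1+\eE^{-\ir\Lambda}x_k)}.\label{eq:Y3}
\end{align}
\end{subequations}
\end{Theorem}

The theorem rests on the following identity between tangles.

\begin{Proposition}\label{prop:quartic}
We have
\begin{equation}\label{eq:quartic}
(A_0A_1-B_1B_2)(A_1A_2-B_2B_3)
=\varepsilon f_{-3}f_{-2}\big(A_1^3+KA_1^2B_2+KA_1B_2^2+B_2^3\big).
\end{equation}
\end{Proposition}

\begin{proof}
By \eqref{eq:M}, $\ip{i+2b,j+2b}=\ip{i,j}$ whenever $i-j$ is odd, so that
$P^m_{k+2b}=P^m_k$. Equation \eqref{eq:Lb} with $m=n=b-1$ thus gives
\[
A_{k-1}A_k-B_kB_{k+1}=\varepsilon f_{k-4}\,[k,\,k+2b,\,k+4b].
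\]
The left side of \eqref{eq:quartic} is therefore $f_{-3}f_{-2}$ times the Gram determinant
\[
[1,\,1+2b,\,1+4b]\,[2,\,2+2b,\,2+4b]
=\det\begin{pmatrix}c_0&c_1&c_2\\ c_{-1}&c_0&c_1\\ c_{-2}&c_{-1}&c_0\end{pmatrix},
\qquad c_r=v_1\cdot(\varepsilon M)^rv_2 .
\]
Here $c_0=0$, $c_1=\ip{1,2b+2}=A_1$ and $c_{-1}=\ip{2b+1,2}=B_2$, so the determinant is
$A_1^2c_{-2}+B_2^2c_2$. The Cayley-Hamilton identity $M^3-KM^2+KM-1=0$ gives
$c_{-2}=\varepsilon(A_1+KB_2)$ and $c_2=\varepsilon(KA_1+B_2)$, and \eqref{eq:quartic}
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:t}, we have
\[
1+t^{b-1}_0=\frac{A_0A_2}{\varepsilon f_{-3}f_{-2}A_1},\qquad
1+t^{b-2}_2=\frac{B_2B_4}{\varepsilon f_{-2}f_{-1}B_3}.
\]
Dividing \eqref{eq:quartic} by $\varepsilon f_{-3}f_{-2}A_1^3$ gives \eqref{eq:Y1}. The two
displayed formulas also give $x_0x_2\,(1+t^{b-1}_1)=x_1(1+t^{b-2}_2)$, which becomes
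\eqref{eq:Y2} on inserting \eqref{eq:Y1}. Finally, $y_1y_3=(x_0x_2)(x_1x_3)$, so
\eqref{eq:Y3} is the product of \eqref{eq:Y2} and its shift.
\end{proof}

\section{Conclusion}

We have rederived the $T$-system, the closure relations and the finite $Y$-system of the
periodic dilute $A_2^{(2)}$ loop models from one sequence of vectors and its monodromy. The
lattice model enters only through the commutativity and periodicity of the Laurent
polynomial $T(u)$, its braid limits, and the two identities \eqref{eq:products}. No
diagonalisability is assumed, so the results apply in every representation of
$\pdTL_N(\alpha,\beta)$. The derivation also explains the shape of the $Y$-system: the
numerator of \eqref{eq:Y1} is $\det(1+x_0M)$, and its three factors correspond to the three
eigenvalues of the monodromy.

We have not treated the $A_2^{(1)}$ models~\cite{MDPR} or the strip~\cite{BMDSA}. It would
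be interesting to know whether the pole argument of Proposition~\ref{prop:monodromy}
shortens the proofs in those cases as well.

\appendix

\section{Proof of the push-through property}\label{app:push}

We prove \eqref{eq:push1}. By continuity, we may take $\lambda/\pi$ irrational. We first
check three values of $u$, using \eqref{eq:crossing} and \eqref{eq:special}.

At $u=0$, both sides equal $\kappa\gamma\,\Delta(1,5,l)\Delta(l,4,j)\Delta(j,2,3)$.

At $u=-\lambda$, we regroup three triangles:
\[
R_\lambda(5,k,j,4)\,\Delta(i,j,3)=\gamma\,\Delta(5,4,l)\Delta(l,k,j)\Delta(j,i,3)
=\Delta(5,4,l)\,R_\lambda(k,i,3,l).
\]
By \eqref{eq:inversion}, the left side of \eqref{eq:push1} is then
$\rho_8(\lambda)\rho_8(-\lambda)\,\Delta(1,5,4)\delta(2,3)$. The right side is
$\kappa\,g(-\lambda)\,\Delta(1,5,4)\delta(2,3)$. Both constants equal
$\sin\lambda\sin2\lambda\sin3\lambda\sin4\lambda$.

At $u=-2\lambda$, the right side vanishes. The left side is $\kappa\,\delta(5,4)\,Z(1,2,3)$,
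where $Z(1,2,l)=R_{-2\lambda}(1,2,i,k)\Delta(i,k,l)$. Since $\rho_8(2\lambda)=0$, the
inversion relation gives $Z(1,2,l)\Delta(l,3,4)=0$. We keep the terms in which node $4$ is
vacant. The triangle then reduces to $2\cos\lambda\;\varnothing+(l3)$, which multiplies each
diagram of $Z$ by a nonzero number. Hence $Z=0$.

By \eqref{eq:crossing}, the reflection $1\leftrightarrow5$, $2\leftrightarrow4$ turns
\eqref{eq:push1} at $u$ into \eqref{eq:push1} at $\lambda-u$. The identity therefore also
holds at $u=\lambda,2\lambda,3\lambda$. Under $u\to u+\pi$, each diagram on either side
acquires one minus sign for each occupied node among $2$ and $4$. The identity thus holds at
twelve distinct values of $z$. Both sides involve only the nine powers $z^{-4},\dots,z^4$,
so they are equal. \qed

\section{Comparison of conventions}\label{app:conventions}

In~\cite{MDP}, the weights are divided by $\kappa$ and $f_k$ is divided by $\kappa^{N/2}$.
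This multiplies $P^m$ by $\kappa^{-N}$ and $S^{m,n}$ by $\kappa^{-3N/2}$, and leaves $K$,
$t^m$, $x$, $y$ and the functional equations unchanged. That normalisation excludes
$\lambda=\frac\pi3$ and $\frac{2\pi}3$, which are covered here.

The central tangle of~\cite{MDP} is $J=\sigma^aK$. For example, \eqref{eq:closure2} with
$k=0$ and $b\ge4$ reads
\begin{equation}
f_{-1}T^{b,0}_0=\sigma^{b-a-1}\,T^{b-2,1}_2-\sigma f_{-3}T^{b-3,0}_4+f_{-3}f_{-2}f_{-1}J .
\end{equation}
The separate forms listed there for $b=2,3$ and for $k=b-3,b-2,b-1$ are obtained by
inserting \eqref{eq:initial} into \eqref{eq:closure}.

Our formulas correct two small misprints in the arXiv version of~\cite{MDP}. The left side
of \eqref{eq:Y3} is printed there as $y_0y_2$, whereas the definition of $y$ and
\eqref{eq:Y2} give $y_1y_3$. In the relation for $T^{b-3,b}_0$, the factor $f_{-7}$ in the
last two terms should be $f_{2b-7}=\sigma^{b-a}f_{-7}$.

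\end{document}
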